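\documentclass[leqno,12pt]{amsart}
\usepackage{a4,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{corollaryd}{Corollary D}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\lieg{\mathfrak{g}}
\newcommand{\absdot}{\left|{\,{\cdot}\,}\right|}
\newcommand{\opn}[1]{{|\!|\!|}#1{|\!|\!|}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Hardy operators on stratified groups]
{Sharp bounds for Hardy operators\\ on stratified Lie groups}
\author{Claude}
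\date{Autonomous unpublished manuscript}
\keywords{Stratified group, Hardy's inequality, best constant,
logarithmic Sobolev inequality, uncertainty principle}
\subjclass{primary 42B37; secondary 43A80, 26D10}

\begin{abstract}
Let $L$ be a sub-Laplacian and $\absdot$ any homogeneous norm on a stratified Lie group $G$ of homogeneous dimension $Q$.
Ciatti, Cowling and Ricci proved that $T_\alpha=\absdot^{-\alpha}L^{-\alpha/2}$ is bounded on $L^p(G)$ when $0<\alpha<Q/p$.
We show that, throughout this range, its norm lies between $c_-^\alpha H$ and $c_+^\alpha H$, where $H$ is Herbst's constant for $\RR^Q$ and $c_\pm$ depend on neither $\alpha$ nor $p$.
The bounds are attained only in the euclidean case, and each is asymptotically sharp on high powers of any $G$.
We also characterize the norm exactly, and show that its derivative at $\alpha=0$ gives the best constant in the logarithmic uncertainty inequality.
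\end{abstract}

\maketitle

\section{Introduction}

Hardy's inequality on the half-line has been known, with its best constant, since the 1920s.
In 1977, Herbst \cite{He} found the best constant in all dimensions and for derivatives of all orders: if $1<p<\infty$ and $0<\alpha<n/p$, then the operator $\absdot^{-\alpha}(-\Delta)^{-\alpha/2}$ has norm
\[
H_n(\alpha,p)=2^{-\alpha}\,
\frac{\Gamma\bigl(\frac{n}{2p}-\frac\alpha2\bigr)\,\Gamma\bigl(\frac{n}{2p'}\bigr)}
{\Gamma\bigl(\frac{n}{2p'}+\frac\alpha2\bigr)\,\Gamma\bigl(\frac{n}{2p}\bigr)}
\]
on $L^p(\RR^n)$.
Beckner \cite{Be} differentiated the case $p=2$ at $\alpha=0$ and obtained a sharp logarithmic uncertainty inequality.

Now let $G$ be a stratified Lie group of homogeneous dimension $Q$, with sub-Laplacian $L$ and homogeneous norm $\absdot$, and write
\[
T_\alpha f=\absdot^{-\alpha}L^{-\alpha/2}f\ .
\]
The main theorem of Ciatti, Cowling and Ricci \cite[Theorem A]{CCR} states that $T_\alpha$ is bounded on $L^p(G)$ when $1<p<\infty$ and $0<\alpha<Q/p$, and that, for one special homogeneous norm, which is smooth away from $0$,
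\begin{equation}\label{CCR}
\opn{T_\alpha}_{p,p}\le 1+C\alpha+O(\alpha^2)\ .
\end{equation}
The constant $C$ is not identified.
Those authors regard explicit constants as almost out of reach on general groups.

The boundedness has since been extended to graded groups \cite{RY}, but information on the constants is confined to special cases.
On the Heisenberg group, Garofalo and Lanconelli \cite{GL} had obtained the euclidean constant for a weight that vanishes on the centre.
Roncal and Thangavelu \cite{RT} gave explicit constants there for fractional powers of $L$ when $p=2$, leaving their optimality open for homogeneous weights.
Franceschi and Prandi \cite{FP} proved that, for the Carnot--Carath\'eodory distance on the Heisenberg group, $\opn{T_1}_{2,2}$ is strictly larger than $H_Q(1,2)$.
Recently, D'Arca, Fanelli, Franceschi and Prandi \cite{DFFP} found explicit constants in first order inequalities on some groups of step two.

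In this paper, we compare $\opn{T_\alpha}_{p,p}$ with Herbst's constant for all groups, homogeneous norms, orders and exponents.
Let $P$ be the heat kernel at time $1$ and $\nabla$ the horizontal gradient.
Let $A$ be the least constant such that
\begin{equation}\label{LS}
\int_G u^2\log u^2\,dx\le \log A+\frac Q2\log\Bigl(\frac{8}{eQ}\int_G|\nabla u|^2\,dx\Bigr)
\end{equation}
for all real $u\in C_c^\infty(G)$ with $\|u\|_2=1$ (for such inequalities on Lie groups, see \cite{CKR}).
We put
\[
Z=\int_G e^{-|x|^2/4}\,dx=2^Q\,\Gamma(1+Q/2)\vol\{x:|x|<1\}
\]
and
\[
c_-=\Bigl(\frac1{2Q}\int_G|x|^2P(x)\,dx\Bigr)^{-1/2},\qquad
c_0=(P(0)Z)^{1/Q},\qquad c_+=(AZ)^{1/Q}\ .
\]
These three numbers do not depend on the normalization of the Haar measure.
By \emph{the euclidean case} we mean that $G$ is abelian and $\absdot$ is a multiple of the euclidean norm for which $L=-\Delta$.

\begin{theorema}
Suppose that $\absdot$ is a homogeneous norm on $G$, that $1<p<\infty$ and that $0<\alpha<Q/p$. Then
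\begin{equation}\label{main}
c_-^\alpha\,H_Q(\alpha,p)\le\opn{T_\alpha}_{p,p}\le c_+^\alpha\,H_Q(\alpha,p)\ .
\end{equation}
Both inequalities are equalities in the euclidean case, and both are strict in every other case.
Moreover, $c_0\le c_+\le (e/2)\,c_0$, and if $c_+$ is replaced by a number less than $c_0$, then \eqref{main} fails for some $\alpha$ and $p$.
\end{theorema}

Thus \eqref{main} contains Herbst's theorem, and gives the order of magnitude of the norm uniformly in $\alpha$ and $p$.
For each group and homogeneous norm, the heat kernel at the origin and the volume of the unit ball determine the best upper constant to within the absolute factor $e/2$.
One might hope that this constant is always $c_0$, but we show that this fails on the Heisenberg group.
We also show that each inequality in \eqref{main} is asymptotically sharp on high powers of every stratified group.

The proof relies on an exact description of the norm.
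Write $T_\alpha^*g=L^{-\alpha/2}(\absdot^{-\alpha}g)$.

\begin{theoremb}
Under the hypotheses of Theorem A, let $f$ be continuous and positive on $G\setminus\{0\}$ and homogeneous of degree $-Q/p$, and put $R_f=f^{1-p}\,T_\alpha^*\bigl((T_\alpha f)^{p-1}\bigr)$. Then
\[
\min R_f\le\opn{T_\alpha}_{p,p}^p\le\max R_f\ .
\]
Up to multiples, there is exactly one such $f$ for which $R_f$ is constant.
The norm of $T_\alpha$ is not attained in $L^p(G)$.
\end{theoremb}

Next, let $\kappa_p$ be the largest constant such that
\begin{equation}\label{log}
\int_G\log|x|\,|f|^p\,dx+\int_G\Re\bigl((\log L^{1/2}f)\,\bar f\,\bigr)|f|^{p-2}\,dx\ge\kappa_p\|f\|_p^p
\end{equation}
for all $f\in C_c^\infty(G)$.
That $\kappa_p>-\infty$ is \cite[Theorem B]{CCR}.
We show that the least admissible $C$ in \eqref{CCR} is $-\kappa_p$.

\begin{theoremc}
Suppose that $\absdot$ is a homogeneous norm on $G$ and $1<p<\infty$. Then
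\[
\opn{T_\alpha}_{p,p}=1-\kappa_p\alpha+o(\alpha)\quad\text{as $\alpha\to0+$}\ ,
\]
and if $\absdot$ is smooth away from $0$, then \eqref{CCR} holds with $C=-\kappa_p$.
Further, with $\psi=\Gamma'/\Gamma$,
\[
-\log c_+\le\kappa_p-\log2-\frac12\psi\Bigl(\frac Q{2p}\Bigr)-\frac12\psi\Bigl(\frac Q{2p'}\Bigr)\le-\log c_-\ .
\]
\end{theoremc}

Finally, we extend the theorem of Franceschi and Prandi to all groups, orders and exponents.

\begin{corollaryd}
Suppose that $G$ is not abelian and that $\absdot$ is the Carnot--Carath\'eodory distance from $0$.
If $1<p<\infty$ and $0<\alpha<Q/p$, then
\[
H_Q(\alpha,p)<\opn{T_\alpha}_{p,p}<(Q+2)^\alpha H_Q(\alpha,p)\ .
\]
\end{corollaryd}

We do not obtain a closed formula for the norm in general: Theorem B is exact, but implicit.
Nor do we claim that the factors $e/2$ and $Q+2$ are optimal.
For $\alpha=1$ and $p=2$ on the Heisenberg group, \cite{DFFP} gives a better upper bound than Corollary~D.

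Theorem B is proved in Section \ref{sec:norm}, the two halves of \eqref{main} in Sections \ref{sec:upper} and \ref{sec:lower}, the remaining claims of Theorem A and Corollary D in Section \ref{sec:opt}, and Theorem C in Section \ref{sec:log}.
The letters $c$ and $C$ stand for positive constants whose values may change between occurrences.

\section{The heat kernel and Riesz potentials}

We identify $G$ with its Lie algebra $\lieg_1\oplus\dots\oplus\lieg_m$ and write $\delta_r$ for the dilations; see \cite{FS}.
Given a basis $X_1,\dots,X_l$ of $\lieg_1$, we have $\nabla=(X_1,\dots,X_l)$ and $L=-\sum X_j^2$.
A homogeneous norm is any continuous function that is homogeneous of degree $1$ and positive away from $0$.
We denote its unit sphere by $S$, and define the measure $\sigma$ on $S$ by $dx=r^{Q-1}\,dr\,d\sigma$.
Unmarked integrals are over $G$.
Throughout,
\[
q=Q/2\ ,\qquad\theta=\alpha/2\ ,\qquad N=\absdot^2/4\ ,\qquad D_\lambda F=F\circ\delta_{\sqrt\lambda}\ .
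\]

We have $e^{-tL}F=F*P_t$, where $P_t=t^{-q}D_{1/t}P$.
The function $P$ is smooth, has integral $1$, and satisfies $P(x^{-1})=P(x)$.
By homogeneity,
\[
e^{-tL}D_\lambda=D_\lambda e^{-\lambda tL}\quad\text{and}\quad\int P_t\,D_\lambda F=\int P_{\lambda t}\,F\ .
\]
The Gaussian estimates \cite[Chapter IV]{VSC} state that
\begin{equation}\label{gauss}
c\,e^{-CN}\le P\le Ce^{-cN}\ ,
\end{equation}
and that every left-invariant derivative of $P$ satisfies an upper bound of the same form.
They justify the differentiations and integrations by parts below.

When $0<\alpha<Q$,
\[
L^{-\theta}F=\frac1{\Gamma(\theta)}\int_0^\infty e^{-tL}F\,t^\theta\,\frac{dt}t=F*I_\alpha\ ,
\]
where $I_\alpha$ is smooth and positive away from $0$ and homogeneous of degree $\alpha-Q$.
We also use $J=\int_0^\infty P_t\,dt/t$, which has the same properties, with degree $-Q$.

Let $\cH_z$ be the set of positive continuous functions on $G\setminus\{0\}$ that are homogeneous of degree $-2z$.
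If $0<\theta<z<q$, then $L^{-\theta}$ maps $\cH_z$ into $\cH_{z-\theta}$, since the convolution converges locally uniformly away from $0$.
In this range we put
\[
h(z,\theta)=\frac{\Gamma(z-\theta)\,\Gamma(q-z)}{\Gamma(z)\,\Gamma(q-z+\theta)}\ ,
\]
and note that
\begin{equation}\label{Hh}
H_Q(\alpha,p)=2^{-\alpha}h(q/p,\theta)=2^{-\alpha}h(q/p'+\theta,\theta)\ .
\end{equation}

\begin{lemma}\label{fisher}
For all $t>0$, $\int|\nabla P_t|^2/P_t=q/t$.
\end{lemma}

\begin{proof}
By scaling, $\int P_t\log P_t=\int P\log P-q\log t$.
Differentiation gives $\int LP_t\,\log P_t=q/t$.
Now integrate by parts, using cut-off functions and \eqref{gauss}.
\end{proof}

\begin{lemma}\label{rigid}
If $P=Ce^{-cN}$, then we are in the euclidean case.
\end{lemma}

\begin{proof}
The function $N$ is then smooth on $G$ and homogeneous of degree $2$, so it is a polynomial whose restriction to $\lieg_2$ is linear.
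Since $N>0$ away from $0$, we must have $\lieg_2=\{0\}$.
Hence $G$ is abelian and $P$ is the Gauss kernel.
\end{proof}

\begin{lemma}\label{davies}
$A\le(e/2)^QP(0)$.
\end{lemma}

\begin{proof}
The square of the norm of $e^{-tL/2}$ from $L^2(G)$ to $L^\infty(G)$ is $P(0)t^{-q}$.
By \cite[Theorem 2.2.3]{Da}, this implies that
\[
\int u^2\log u^2\le t\int|\nabla u|^2+\log\bigl(P(0)t^{-q}\bigr)
\]
for all $t>0$ when $\|u\|_2=1$. Take $t=q/\!\int|\nabla u|^2$.
\end{proof}

\section{The norm of the Hardy operator}\label{sec:norm}

As in \cite{CCR}, we use Schur's test.
To obtain the exact norm, we solve a nonlinear eigenvalue problem for the test function.
This idea is classical for positive operators \cite{Bo,HS}; here the necessary compactness comes from passing to the sphere.

The kernel $t(x,y)=|x|^{-\alpha}I_\alpha(y^{-1}x)$ of $T_\alpha$ is homogeneous of degree $-Q$.
Let $K$ be the integral operator on $(S,\sigma)$ with kernel
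\begin{equation}\label{kernel}
k(\omega,\eta)=\int_0^\infty t(\omega,\delta_r\eta)\,r^{Q/p'}\,\frac{dr}r=\int_0^\infty t(\delta_r\omega,\eta)\,r^{Q/p}\,\frac{dr}r\ .
\end{equation}
If we identify homogeneous functions with their restrictions to $S$, then $T_\alpha$ acts on $\cH_{q/p}$ as $K$, and $T_\alpha^*$ acts on $\cH_{q/p'}$ as $K^*$.

\begin{proof}[Proof of Theorem B]
Take $f\in\cH_{q/p}$ and $g\in L^p(G)$.
By H\"older's inequality,
\begin{equation}\label{schur}
|T_\alpha g|^p\le(T_\alpha f)^{p-1}\,T_\alpha\bigl(|g|^pf^{1-p}\bigr)\ ,
\end{equation}
whence $\|T_\alpha g\|_p^p\le\int R_f|g|^p$.
As $R_f$ is continuous and homogeneous of degree $0$, this gives the upper bound.

Next, let $g$ be the restriction of $f$ to $\{1<|x|<\rho\}$, so that $\|g\|_p^p=\log\rho\int_Sf^p\,d\sigma$.
Given $\epsilon>0$, by homogeneity there is $C$, independent of $\rho$, such that $T_\alpha g\ge(1-\epsilon)T_\alpha f$ on $\{C<|x|<\rho/C\}$.
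Letting $\rho\to\infty$ and then $\epsilon\to0$, we get
\begin{equation}\label{annulus}
\opn{T_\alpha}_{p,p}^p\ge\frac{\int_S(Kf)^p\,d\sigma}{\int_Sf^p\,d\sigma}=\frac{\int_SR_ff^p\,d\sigma}{\int_Sf^p\,d\sigma}\ge\min R_f\ .
\end{equation}

We now find $f$ such that $R_f$ is constant.
Replacing $I_\alpha$ by $\min(I_\alpha,n)$ in \eqref{kernel} produces a continuous kernel $k_n$.
Since $I_\alpha$ is locally integrable, the integrals of $k-k_n$ in either variable tend to $0$ uniformly as $n\to\infty$.
Hence $K$ and $K^*$ are compact on $C(S)$, and for every $\epsilon>0$,
\[
\|K\phi\|_\infty\le\epsilon\|\phi\|_\infty+C_\epsilon\|\phi\|_1\ .
\]
For nonnegative $\phi\in C(S)$, put $\Phi\phi=\bigl(K^*((K\phi)^{p-1})\bigr)^{1/(p-1)}$.
As $k\ge c$, we have $c\|\phi\|_1\le\Phi\phi\le C\|K\phi\|_\infty$.
Choosing $\epsilon$ small and then $M$ large, we see that $\phi\mapsto\Phi\phi/\|\Phi\phi\|_1$ is a continuous compact map of the closed convex set
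\[
\{\phi\in C(S):0\le\phi\le M,\ \|\phi\|_1=1\}
\]
into itself.
Schauder's theorem provides a fixed point.
It is strictly positive, and its extension $f\in\cH_{q/p}$ has constant $R_f$.

If $f_1$ and $f_2$ both have this property, then $R_{f_1}=R_{f_2}=\opn{T_\alpha}_{p,p}^p$.
Normalize them so that $f_1\le f_2$, with equality at some point of $S$.
Then $\Phi f_1=\Phi f_2$ at that point, and so $f_1=f_2$, because $k>0$.
Finally, if the norm were attained at $g\neq0$, then equality would hold in \eqref{schur} almost everywhere, and $|g|$ would be a multiple of $f$.
This is impossible, as $f\notin L^p(G)$.
\end{proof}

We call this function $f$ the \emph{ground state}.
Equality holds for it in \eqref{annulus}, so $\opn{T_\alpha}_{p,p}$ is also the norm of $K$ on $L^p(S)$.

\begin{remark}
Theorem B describes all the homogeneous norms for which $\opn{T_\alpha}_{p,p}=1$.
They are given by
\[
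\absdot^{\alpha p}=g^{-1}\bigl(L^{-\theta}((L^{-\theta}g)^{p'-1})\bigr)^{p-1}\ ,
\]
where $g\in\cH_{q/p'+\theta}$; the ground state is $(L^{-\theta}g)^{p'-1}$.
When $p=2$, the choice $g=I_{q-\alpha}$ gives the weight $\absdot^{-2\alpha}=I_{q-\alpha}/I_{q+\alpha}$.
Quotients of potentials occur as Hardy weights in \cite{BDK,HKP}.
\end{remark}

\section{The upper bound}\label{sec:upper}

In this section, we normalize the Haar measure so that $A=1$.
Write $I(\rho)=\int|\nabla\rho|^2/\rho$.
Taking $\rho=u^2$ in \eqref{LS} and using the inequality $\log x\le x-1$, we find that
\begin{equation}\label{LSlin}
\int\rho\log\rho\le\tau I(\rho)-q\log\tau-2q
\end{equation}
for all $\tau>0$.
By truncation, this holds for all smooth positive probability densities $\rho$ with Gaussian decay and finite $I(\rho)$.

The next lemma uses Gross's method \cite{Gr}, with the parameters chosen, as in \cite{BCL}, so that nothing is lost for euclidean Gaussians.

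\begin{lemma}\label{hyper}
Let $N_1$ and $N_2$ be squares of homogeneous norms such that $\int e^{-N_1}=\int e^{-N_2}=1$.
For all $b,t>0$,
\[
\int e^{-N_1}\,e^{-tL}\bigl(e^{-N_2/b}\bigr)\le\Bigl(\frac b{1+b+t}\Bigr)^q .
\]
If equality holds for all $b$ and $t$, then $P=e^{-N_1}$.
\end{lemma}

\begin{proof}
Put $\ell=1+b+t$.
For $0\le r\le t$, let $v_r=e^{-rL}(e^{-N_2/b})$ and $w=(1+t-r)/\ell$.
Thus $w$ decreases from $w_0=1-b/\ell$ to $w_1=1/\ell$.
Let $\rho$ be the probability density proportional to $v_r^{1/w}$.
For $r>0$, we differentiate, integrate by parts, and apply \eqref{LSlin} with $\tau=\ell w(1-w)$:
\[
\frac d{dr}\log\|v_r\|_{1/w}=\frac1\ell\int\rho\log\rho-w(1-w)I(\rho)\le-\frac q\ell\bigl(\log(\ell w(1-w))+2\bigr)\ .
\]
Hence
\[
\log\|v_t\|_{1/w_1}\le\log\|v_0\|_{1/w_0}-q\Psi(w_0)+q\Psi(w_1)\ ,
\]
where $\Psi(w)=w\log(\ell w)-(1-w)\log(1-w)$.
By homogeneity, $\|e^{-N_j/b}\|_{1/w}=(bw)^{qw}$.
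By H\"older's inequality, $q^{-1}\log\int e^{-N_1}v_t$ is therefore at most
\[
(1-w_1)\log(1-w_1)+w_0\log(bw_0)-\Psi(w_0)+\Psi(w_1)=\log(b/\ell)\ .
\]

Equality in H\"older's inequality forces $v_t$ to be proportional to $e^{-N_1/(b+t)}$.
Taking $t=1$ and comparing integrals, we then get
\[
e^{-L}\bigl(b^{-q}e^{-N_2/b}\bigr)=(1+b)^{-q}e^{-N_1/(1+b)}\ .
\]
Now let $b\to0$.
\end{proof}

For $f\in\cH_z$, define
\[
[f]=\Bigl(\tfrac12\Gamma(q)\int_Sf^{q/z}\,d\sigma\Bigr)^{z/q}=\Bigl(\int\exp(-f^{-1/z})\Bigr)^{z/q} .
\]
Then $f=[f]\,N_1^{-z}$ for a unique $N_1$ as in Lemma \ref{hyper}.
By H\"older's inequality, $[fg]\le[f]\,[g]$ for $f\in\cH_z$ and $g\in\cH_{z'}$, with equality only if $f^{1/z}$ and $g^{1/z'}$ are proportional.

\begin{proof}[Proof of the upper bound in \eqref{main}]
Let $z=q/p$.
Normalize the ground state so that $f=N_2^{-z}$, and write $L^{-\theta}f=\lambda N_1^{\theta-z}$, with $N_1$ and $N_2$ as in Lemma \ref{hyper}.
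Since $\Gamma(z)f=\int_0^\infty e^{-N_2/b}\,b^{-z}\,db/b$, the lemma and Dirichlet's integral give
\begin{align*}
\lambda\,\frac{\Gamma(q-z+\theta)}{\Gamma(q)}=\int e^{-N_1}L^{-\theta}f
&\le\frac1{\Gamma(z)\Gamma(\theta)}\int_0^\infty\!\!\int_0^\infty\frac{b^{q-z}\,t^\theta}{(1+b+t)^q}\,\frac{db}b\,\frac{dt}t\\
&=\frac{\Gamma(q-z)\,\Gamma(z-\theta)}{\Gamma(z)\,\Gamma(q)}\ .
\end{align*}
That is, $\lambda\le h(z,\theta)$.
Now $T_\alpha=2^{-\alpha}N^{-\theta}L^{-\theta}$ and $[N^{-\theta}]=Z^{\theta/q}=c_+^\alpha$.
By Section \ref{sec:norm} and \eqref{Hh},
\[
\opn{T_\alpha}_{p,p}=[T_\alpha f]\le2^{-\alpha}[N^{-\theta}]\,\lambda\le c_+^\alpha H_Q(\alpha,p)\ .
\]
If equality holds, then $N_1$ is proportional to $N$, and, by continuity, equality holds in Lemma \ref{hyper} for all $b$ and $t$.
By Lemma \ref{rigid}, we are in the euclidean case.
\end{proof}

\section{The lower bound}\label{sec:lower}

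Both sides of the lower bound scale in the same way when $\absdot$ is multiplied by a constant.
So we may assume that $c_-=1$, that is,
\begin{equation}\label{moment}
\int NP_\tau=q\tau\quad\text{for all $\tau>0$}\ .
\end{equation}
We shall write a homogeneous function as a superposition of dilates of a single function $F$, and follow the effect of $T_\alpha$ on $F$.

For $F$ bounded, and positive and continuous away from $0$, and for $0<s,\tau<1$, define
\[
\cE(F,\tau)=\int P_\tau\,(\log F+N)\in[-\infty,\infty)
\]
and
\[
O_sF=(1-s)^{-q}e^{-sL}D_{1/(1-s)}F\ ,\qquad U_sF=e^{-sN}D_{1-s}F\ .
\]
Up to a change of time, $O_s$ is the adjoint of the Ornstein--Uhlenbeck semigroup studied in \cite{LP}.
By homogeneity,
\begin{equation}\label{U}
\cE(U_sF,\tau)=\cE\bigl(F,(1-s)\tau\bigr)\ .
\end{equation}
The corresponding fact for $O_s$ is an inequality.
Its proof uses the logarithmic transformation familiar from stochastic control.

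\begin{lemma}\label{O}
$\cE(O_sF,\tau)\ge\cE\bigl(F,1-(1-s)(1-\tau)\bigr)$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. For $0\le r\le s$, put
\[
v=\epsilon+e^{-(s-r)L}D_{1/(1-s)}F\ ,\qquad w=1-(1-r)(1-\tau)\ ,\qquad t=(1-r)w\ .
\]
Then $dt/dr=1-2w$ and $\partial_r\log v=L\log v-|\nabla\log v|^2$.
For $r<s$, the function $\log v$ and its horizontal derivatives are bounded, so
\[
\frac d{dr}\int P_t\log v=2w\int\nabla P_t\cdot\nabla\log v-\int P_t\,|\nabla\log v|^2\le w^2\int\frac{|\nabla P_t|^2}{P_t}=\frac{qw}{1-r}\ ,
\]
by Lemma \ref{fisher}.
The integral of the right-hand side over $[0,s]$ is $-q\log(1-s)-q(w_s-\tau)$, where $w_s$ is the value of $w$ at $r=s$.
Integrating, and letting $\epsilon$ decrease to $0$, we obtain
\[
\int P_\tau\log O_sF\ge\int P_{w_s}\log F+q(w_s-\tau)\ .
\]
In view of \eqref{moment}, this is the assertion.
\end{proof}

Let $\pi_{a,b}$ be the probability measure on $(0,1)$ with density proportional to $s^{a-1}(1-s)^{b-1}$.
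We recall that the product of independent random variables with laws $\pi_{a,b}$ and $\pi_{a+b,d}$ has law $\pi_{a,b+d}$.
For $0<z<q$, put
\begin{gather*}
M_zF=\frac1{\Gamma(z)}\int_0^\infty D_\lambda F\,\lambda^z\,\frac{d\lambda}\lambda\ ,\qquad
\nu_z=\int_0^1P_\tau\,d\pi_{z,q-z}(\tau)\ ,\\
\cE_z(F)=\int_0^1\cE(F,\tau)\,d\pi_{z,q-z}(\tau)=\int\nu_z\,(\log F+N)\ .
\end{gather*}

\begin{proposition}\label{geom}
Suppose that \eqref{moment} holds, that $0<\theta<z<q$ and that $f\in\cH_z$. Then
\[
\int P\log\frac{N^{-\theta}L^{-\theta}f}{f}\ge\log h(z,\theta)\ ,
\]
and the inequality is strict except possibly in the euclidean case.
\end{proposition}

\begin{proof}
Let $F=\Gamma(z)f\nu_z/J$.
Since $\int_0^\infty D_\lambda P_\tau\,\lambda^q\,d\lambda/\lambda=J$ for every $\tau$, we have $M_zF=f$.
By \eqref{gauss}, $\nu_z$ is comparable to $\absdot^{2z-Q}$ near $0$ and lies between two Gaussians near infinity.
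Hence $c\,e^{-CN}\le F\le Ce^{-cN}$, and $\cE_z(F)$ is finite.

The functions $O_sF$ are uniformly bounded: use $\|F\|_\infty$ when $s\le1/2$ and $\|F\|_1$ otherwise.
So
\[
F_1=\int_0^1O_sF\,d\pi_{\theta,q-z}(s)\quad\text{and}\quad F_2=\int_0^1U_sF_1\,d\pi_{\theta,z-\theta}(s)
\]
are bounded, positive and continuous away from $0$.
The substitution $\lambda=\mu/(1-s)$, $t=s/\mu$ gives
\[
L^{-\theta}f=\frac1{\Gamma(\theta)\Gamma(z)}\int_0^\infty\!\!\int_0^\infty e^{-tL}D_\lambda F\;t^\theta\lambda^z\,\frac{dt}t\,\frac{d\lambda}\lambda=h(z,\theta)\,M_{z-\theta}F_1\ .
\]
Similarly, the substitution $\lambda=(1-s)\mu$, $t=s\mu$ gives
\[
N^{-\theta}M_{z-\theta}F_1=\frac1{\Gamma(\theta)\Gamma(z-\theta)}\int_0^\infty\!\!\int_0^\infty e^{-tN}D_\lambda F_1\;t^\theta\lambda^{z-\theta}\,\frac{dt}t\,\frac{d\lambda}\lambda=M_zF_2\ .
\]
Thus $g=M_zF_2$ is equal to $h(z,\theta)^{-1}N^{-\theta}L^{-\theta}f$, and we must show that $\int P\log(g/f)\ge0$.

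If $s$ and $\tau$ are independent, with laws $\pi_{\theta,q-z}$ and $\pi_{z-\theta,q-z+\theta}$, then $1-(1-s)(1-\tau)$ has law $\pi_{z,q-z}$.
By Jensen's inequality and Lemma \ref{O},
\begin{equation}\label{J1}
\cE_{z-\theta}(F_1)\ge\int_0^1\cE_{z-\theta}(O_sF)\,d\pi_{\theta,q-z}(s)\ge\cE_z(F)\ .
\end{equation}
If instead their laws are $\pi_{\theta,z-\theta}$ and $\pi_{z,q-z}$, then $(1-s)\tau$ has law $\pi_{z-\theta,q-z+\theta}$.
By Jensen's inequality and \eqref{U},
\begin{equation}\label{J2}
\cE_z(F_2)\ge\int_0^1\cE_z(U_sF_1)\,d\pi_{\theta,z-\theta}(s)=\cE_{z-\theta}(F_1)\ .
\end{equation}
In particular, all these quantities are finite.
On the other hand,
\[
\int\nu_z\,\frac{F_2f}{Fg}=\frac1{\Gamma(z)}\int J\,\frac{F_2}g=\frac1{\Gamma(z)}\int P\int_0^\infty D_t\Bigl(\frac{F_2}g\Bigr)\frac{dt}t=\int P\,\frac{M_zF_2}g=1\ .
\]
Since $g/f$ is homogeneous of degree $0$, one more use of Jensen's inequality gives
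\[
0\le\cE_z(F_2)-\cE_z(F)=\int\nu_z\log\frac{F_2}F\le\int\nu_z\log\frac gf=\int P\log\frac gf\ .
\]

Suppose that the last integral vanishes.
Then equality holds in \eqref{J1} and \eqref{J2}.
By the strict concavity of the logarithm and continuity, neither $O_sF$ nor $U_sF_1$ depends on $s$.
Letting $s\to1$ in the former, we find that $F_1=P\int F$.
Letting $s\to0$ and $s\to1$ in the latter, we then find that $P=P(0)e^{-N}$.
Now Lemma \ref{rigid} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{main}]
Let $f$ be the ground state, and put $u=T_\alpha f$ and $\lambda=\opn{T_\alpha}_{p,p}$, so that $T_\alpha^*(u^{p-1})=\lambda^pf^{p-1}$.
We apply Proposition \ref{geom} to $f\in\cH_{q/p}$ and to $N^{-\theta}u^{p-1}\in\cH_{q/p'+\theta}$.
By \eqref{Hh},
\[
\int P\log\frac uf\ge\log H_Q(\alpha,p)\quad\text{and}\quad\int P\log\frac{\lambda^pf^{p-1}}{u^{p-1}}\ge\log H_Q(\alpha,p)\ .
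\]
Adding $p-1$ times the first inequality to the second, we get $\lambda\ge H_Q(\alpha,p)$, with strict inequality outside the euclidean case.
\end{proof}

In the euclidean case, $A=P(0)$ by the sharp logarithmic Sobolev inequality \cite{Gr,BCL}.
Then $c_-=c_+$, and both inequalities in \eqref{main} are equalities.

\section{Optimality of the constants}\label{sec:opt}

We begin by computing the norm in the limit $p\to1$.

\begin{proposition}\label{limit}
If $0<\alpha<Q$, then
\[
\lim_{p\to1+}\frac{\opn{T_\alpha}_{p,p}}{H_Q(\alpha,p)}=\frac{\Gamma(q)}{\Gamma(q-\theta)}\int N^{-\theta}P\ .
\]
\end{proposition}

\begin{proof}
Given $\epsilon>0$, choose $r_0>0$ such that $t(\omega,\delta_r\eta)/I_\alpha(\omega)$ is within $\epsilon$ of $1$ whenever $r\le r_0$ and $\omega,\eta\in S$.
Split the first integral in \eqref{kernel} at $r_0$.
The integrals in $\omega$ and in $\eta$ of the part where $r>r_0$ are
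\[
\int_{|x|<1/r_0}I_\alpha(\eta^{-1}x)\,|x|^{-\alpha-Q/p'}\,dx\quad\text{and}\quad\int_{|y|>r_0}I_\alpha(y^{-1}\omega)\,|y|^{-Q/p}\,dy\ .
\]
These are uniformly bounded for $p$ near $1$, and hence so is the norm of this part on $L^p(S)$.
The other part lies between the kernels $(1\pm\epsilon)(p'/Q)\,r_0^{Q/p'}I_\alpha(\omega)$, which have rank one.
It follows that
\[
\lim_{p\to1+}\frac Q{p'}\,\opn{T_\alpha}_{p,p}=\int_SI_\alpha\,d\sigma=\frac2{\Gamma(\theta)}\int\absdot^{-\alpha}P\ .
\]
It remains to note that $(Q/p')H_Q(\alpha,p)\to2^{1-\alpha}\,\Gamma(q-\theta)/(\Gamma(\theta)\Gamma(q))$.
\end{proof}

As $\alpha\to Q$, the limit in Proposition \ref{limit} tends to
\[
\Gamma(q+1)\,P(0)\vol\{N<1\}=c_0^Q\ .
\]
So no number less than $c_0$ can replace $c_+$ in \eqref{main}; in particular, $c_0\le c_+$.
Lemma \ref{davies} gives $c_+\le(e/2)c_0$, and the proof of Theorem A is complete.

In the next two results, we use the fact that $\opn{T_1}_{2,2}^2$ is the supremum of $\int u^2\absdot^{-2}/\!\int|\nabla u|^2$ over real $u\in C_c^\infty(G)$, and that $H_Q(1,2)=1/(q-1)$.

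\begin{proposition}
On the three-dimensional Heisenberg group with the Kor\'anyi norm, $\opn{T_1}_{2,2}>c_0\,H_4(1,2)$.
\end{proposition}

\begin{proof}
Take $X_1=\partial_x-\frac12y\,\partial_t$ and $X_2=\partial_y+\frac12x\,\partial_t$.
The Kor\'anyi norm $\rho$ and an angle $\phi\in[-\pi/2,\pi/2]$ are defined by $x^2+y^2+4it=\rho^2e^{i\phi}$.
The unit ball has volume $\pi^2/8$, and the formula for the heat kernel (see \cite{RT}) gives
\[
P(0)=\frac1{8\pi^2}\int_\RR\frac{\lambda}{\sinh\lambda}\,d\lambda=\frac1{16}\ .
\]
Thus $c_0^2=\pi/2$, while $H_4(1,2)=1$.

If $u=\rho^{-1}g(\phi)$, with $g$ smooth, then $|\nabla u|^2=\rho^{-4}(g^2+4g'^2)\cos\phi$.
Moreover, $\phi$ is uniformly distributed with respect to $\sigma$.
Cutting $u$ off to long annuli, we see that
\[
\opn{T_1}_{2,2}^2\ge\int_{-\pi/2}^{\pi/2}g^2\,d\phi\Bigm/\int_{-\pi/2}^{\pi/2}(g^2+4g'^2)\cos\phi\,d\phi\ .
\]
This quotient is $\pi/2$ when $g=1$.
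As $\cos\phi$ is not constant, $g=1$ is not a critical point, and the supremum is larger.
\end{proof}

We equip the product $G^n$ with the sum of the sub-Laplacians of its factors.
In the following statement, $T_1$ and $c_\pm$ refer to $G^n$.

\begin{proposition}
Fix $G$ and $\epsilon>0$. The following hold for all large $n$.
\begin{enumerate}
\item[(a)] For the homogeneous norm $(\sum_j|x_j|^2)^{1/2}$ built from a given one on $G$, and all $p$ close enough to $1$, $\opn{T_1}_{p,p}\le(1+\epsilon)\,c_-H_{nQ}(1,p)$.
\item[(b)] For some homogeneous norm on $G^n$, $\opn{T_1}_{2,2}\ge(1-\epsilon)\,c_+H_{nQ}(1,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a), $c_-=(q/\!\int NP)^{1/2}$ for all $n$.
Let $Y_n$ be the mean of $N(x_1),\dots,N(x_n)$, where the $x_j$ are independent with density $P$.
The limit in Proposition \ref{limit} is asymptotic to $q^{1/2}\,\mathbb E\,Y_n^{-1/2}$ as $n\to\infty$.
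By convexity, $\mathbb E\,Y_n^{-1}$ is nonincreasing in $n$, and it is finite when $nQ>2$.
So $Y_n^{-1/2}$ is uniformly integrable for large $n$, and (a) follows from the law of large numbers.

For (b), normalize the Haar measure of $G$ so that $A=1$.
Inequality \eqref{LSlin} tensorizes in the usual way \cite{Gr}, so the constant in \eqref{LS} for $G^n$ is at most $1$.
Given $\eta>0$, choose a real $u\in C_c^\infty(G)$ such that $\|u\|_2=1$ and
\[
\int u^2\log u^2\ge q\log\Bigl(\frac4{eq}\int|\nabla u|^2\Bigr)-\eta\ .
\]
Let $\varphi=(u^2+\eta P)/(1+\eta)$; then $\int u^2\log\varphi\ge\int u^2\log u^2-\eta$.
Let $U$ and $\Phi$ be the $n$th tensor powers of $u$ and $\varphi$, and define a homogeneous norm on $G^n$ by
\[
|x|^{-nQ}=\int_0^\infty\Phi(\delta_rx)\,r^{nQ}\,\frac{dr}r\ .
\]
Its unit ball has volume $1/(nQ)$, as $\Phi$ has integral $1$.
By Stirling's formula,
\[
\limsup_{n\to\infty}\,n\,c_+^2H_{nQ}(1,2)^2\le4/(eq)\ .
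\]

Since $\log\varphi$ is smooth, $\Phi(\delta_rx)\ge c\,\Phi(x)$ when $1\le r\le1+1/n$ and $x$ is in the support of $U$, with $c$ independent of $n$.
So $|x|^{-nQ}\ge c\,\Phi(x)/n$ there.
By Jensen's inequality,
\[
\liminf_{n\to\infty}\int_{G^n}U^2\absdot^{-2}\ge\exp\Bigl(\frac1q\int u^2\log\varphi\Bigr)\ge\frac{4e^{-2\eta/q}}{eq}\int|\nabla u|^2\ .
\]
As $\int_{G^n}|\nabla U|^2=n\int|\nabla u|^2$, we get $\liminf n\,\opn{T_1}_{2,2}^2\ge4e^{-2\eta/q}/(eq)$.
Taking $\eta$ small proves (b).
\end{proof}

\begin{proof}[Proof of Corollary D]
By Theorem A, it suffices to show that $c_-\ge1$ and $c_+\le Q+2$.
For the first, we use Nash's argument for moment bounds \cite{Na}.
Let $\mu=\int\absdot^2P$, so that $\int\absdot^2P_t=\mu t$.
The horizontal gradient of $\absdot$ has length at most $1$ almost everywhere.
Differentiating at $t=1$ and using Lemma \ref{fisher}, we get
\[
\mu=-\int\nabla\bigl(\absdot^2\bigr)\cdot\nabla P\le2(\mu q)^{1/2}\ ,
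\]
that is, $\mu\le2Q$.

For the second, integration along horizontal curves shows that $\|u(\cdot\,y)-u\|_2\le|y|\,\|\nabla u\|_2$.
When $u=P_{1/2}$, this becomes $2(P(0)-P(y))\le qP(0)|y|^2$.
Thus $P\ge P(0)(1-QN)_+$, and integration gives $P(0)Z\le Q^q\,\Gamma(q+2)$.
Since $\psi(s)\le\log s$, we have $\Gamma(q+2)\le(q+2)^q$.
Hence
\[
c_+^2\le\frac{e^2}4\,c_0^2\le\frac{e^2}8\,Q(Q+4)\le(Q+2)^2\ .\qedhere
\]
\end{proof}

\section{The best logarithmic uncertainty inequality}\label{sec:log}

It was shown in \cite{CCR} that a bound such as \eqref{CCR} may be differentiated to give \eqref{log}.
Here we show that the process can be reversed without loss.
Write
\[
Wu=(\log\absdot)\,u+\log L^{1/2}u\ ,\qquad\log L^{1/2}u=\frac12\int_0^\infty\bigl(e^{-t}u-e^{-tL}u\bigr)\frac{dt}t\ ,
\]
and $\cQ(u)=\Re\int(Wu)\,\bar u\,|u|^{p-2}$, the left-hand side of \eqref{log}.

\begin{proof}[Proof of Theorem C]
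Take $f\in C_c^\infty(G)$ with $\|f\|_p=1$, and let $0\le\beta\le\beta_0=Q/(2p)$.
Put $v_\beta=L^{-\beta/2}f$ and $u_\beta=\absdot^{-\beta}v_\beta=T_\beta f$.
The formula
\[
v_\beta=f+\frac1{\Gamma(\beta/2)}\int_0^\infty\bigl(e^{-tL}f-e^{-t}f\bigr)\,t^{\beta/2}\,\frac{dt}t
\]
shows that $v_\beta(x)$ is smooth in $(\beta,x)$.
By the semigroup property, $\partial_\beta v_\beta=-\log L^{1/2}v_\beta$.
For large $x$, the homogeneity of $I_\beta$ shows that the horizontal derivatives of $v_\beta$ of order $j$ are $O(|x|^{\beta-Q-j})$, and that $\partial_\beta v_\beta$ is $O(|x|^{\beta-Q}\log|x|)$; see also \cite[Section 2]{CCR}.
Hence $\beta\mapsto u_\beta$ is continuously differentiable with values in $L^p(G)$, and its derivative at $0$ is $-Wf$.
Therefore
\[
-\cQ(f)=\lim_{\alpha\to0+}\alpha^{-1}\log\|T_\alpha f\|_p\le\liminf_{\alpha\to0+}\alpha^{-1}\log\opn{T_\alpha}_{p,p}\ .
\]
The right-hand side is finite by Theorem A, and, as $f$ is arbitrary, it is at least $-\kappa_p$.

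For the converse, suppose first that $\absdot$ is smooth away from $0$.
We have $\partial_\beta u_\beta=-Wu_\beta+B_\beta u_\beta$, where
\[
B_\beta u(x)=\frac12\int J(y^{-1}x)\Bigl(\frac{|y|^\beta}{|x|^\beta}-1\Bigr)u(y)\,dy\ .
\]
The modulus of the kernel of $B_\beta$ is at most $\beta\,b(x,y)$, where
\[
b(x,y)=J(y^{-1}x)\,\Bigl|\log\frac{|y|}{|x|}\Bigr|\max\Bigl(1,\frac{|y|}{|x|}\Bigr)^{\beta_0} .
\]
This is homogeneous of degree $-Q$.
By the stratified mean value theorem \cite{FS}, it is $O(|y^{-1}x|^{1-Q})$ when $x$ and $y$ are close to each other and to $S$.
Since $\beta_0<Q/p$, the integrals $\int b(\omega,y)|y|^{-Q/p}\,dy$ and $\int b(x,\omega)|x|^{-Q/p'}\,dx$ are bounded for $\omega\in S$.
By Schur's test, $\opn{B_\beta}_{p,p}\le C\beta$.

Next we check that \eqref{log} applies to $u_\beta$.
If $w$ is smooth and supported in a fixed annulus, and $|w|+|Lw|\le1$, then
\[
\|e^{-t}w-e^{-tL}w\|_p\le C\min(t,t^{-q/p'})\ ,
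\]
so $\|Ww\|_p\le C$.
Also, $W$ commutes with dilations.
Use a smooth dyadic partition of unity to write $u_\beta=\sum_{j\in\mathbb Z}w_j$, where $w_j$ is supported where $|x|$ is comparable to $2^j$.
Then $|w_j|+4^j|Lw_j|\le C\min(2^{-j\beta},2^{-jQ})$, and by scaling,
\[
\|w_j\|_p+\|Ww_j\|_p\le C\,2^{jQ/p}\min(2^{-j\beta},2^{-jQ})\ ,
\]
which is summable.
The series $\sum Ww_j$ converges pointwise to $Wu_\beta$ away from $0$, hence also in $L^p(G)$.
Applying \eqref{log} to the partial sums of $\sum w_j$, we find that $\cQ(u_\beta)\ge\kappa_p\|u_\beta\|_p^p$.

It follows that
\[
\frac1p\,\frac d{d\beta}\|u_\beta\|_p^p\le(-\kappa_p+C\beta)\,\|u_\beta\|_p^p\ ,
\]
where $C$ comes from the bound for $B_\beta$ and does not depend on $f$.
Therefore
\[
\opn{T_\alpha}_{p,p}\le\exp(-\kappa_p\alpha+C\alpha^2)
\]
when $0<\alpha\le\beta_0$.
This proves the first two assertions for smooth homogeneous norms.

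For every $\epsilon>0$, an arbitrary homogeneous norm lies within a factor $e^{\pm\epsilon}$ of a smooth one.
Passing from one to the other changes $\kappa_p$ and $\alpha^{-1}\log\opn{T_\alpha}_{p,p}$ by at most $\epsilon$, so the first assertion holds in general.
Finally, the bounds for $\kappa_p$ follow by taking logarithms in \eqref{main}, dividing by $\alpha$, and letting $\alpha\to0$.
\end{proof}

\end{document}
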